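\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\wdepth}{wdepth}
\DeclareMathOperator{\red}{red}

\begin{document}
\title[The classification of easy quantum groups]{A short proof of the classification of orthogonal easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009, Banica and Speicher attached compact matrix quantum groups to categories of partitions. Raum and Weber finished the classification of these easy quantum groups in 2013, by showing that the non group-theoretical hyperoctahedral categories form a single series $\langle\pi_l,l\leq k\rangle$. We give a short, self-contained proof of their theorem. A partition in such a category is a closed walk on a tree, and the category it generates depends only on the largest distance between two vertices which the walk visits alternately. The same number separates the members of the series, without any use of C$^*$-algebras.
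\end{abstract}

\maketitle

\section*{Introduction}

Woronowicz's compact matrix quantum groups \cite{Wo87} extend the notion of a compact group of matrices to noncommutative algebras of functions. Like compact groups, they can be recovered from their intertwiners \cite{Wo88}. For the groups $S_n$ and $O_n$, and for Wang's free versions $S_n^+$ and $O_n^+$ \cite{Wa95,Wa98}, the intertwiners are indexed by set partitions. Banica and Speicher \cite{BS09} made this property into the definition of an easy quantum group. Listing the easy quantum groups thus amounts to listing the categories of partitions. The list has also found use elsewhere, for instance in the study of interpolating tensor categories \cite{FM}.

The list has three parts. The non-hyperoctahedral categories were determined in \cite{BS09,BCS10,We13}. The group-theoretical ones were translated into group theory by Raum and Weber \cite{RW14,RW15}. In \cite{RW16}, the same authors described all other categories in terms of the partitions
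\[\pi_k=a_1\ldots a_k\,a_k\ldots a_1\,a_1\ldots a_k\,a_k\ldots a_1,\]
where equal letters mark the points of one block. The purpose of this article is to give a simpler proof of that result.

\begin{theoremintro}[Raum--Weber; Theorem \ref{ThMain}]\label{A}
Every hyperoctahedral category of partitions which is not group-theoretical equals $\langle\pi_l,l\leq k\rangle$ for some $k\in\{1,2,\ldots,\infty\}$.
\end{theoremintro}

Here and below, $l$ takes finite values only. The full classification is an immediate consequence.

\begin{theoremintro}[Raum--Weber; Theorem \ref{ThMain2}]\label{B}
The category of an orthogonal easy quantum group is
\begin{itemize}
\item[(i)] one of the 13 non-hyperoctahedral categories of \cite{We13},
\item[(ii)] or a group-theoretical hyperoctahedral category,
\item[(iii)] or one of the categories $\langle\pi_l,l\leq k\rangle$, $k\in\{1,2,\ldots,\infty\}$.
\end{itemize}
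\end{theoremintro}

Our proof runs as follows. Let $\CC$ be as in Theorem \ref{A}. Each partition $p\in\CC$ lists the edges of a closed walk on a tree; we call it a tree word. Its depth $k$ is the largest distance between vertices $u,v$ which are visited in the cyclic order $u,v,u,v$. Straightening the four trips between $u$ and $v$ turns $p$ into $\pi_k$. Conversely, $\pi_k$ allows a walk which has stayed within distance $k$ of its starting point to make a detour to that point and back. By looking at the quickest return to a leaf, we see that $p$ arises from a shorter walk either by such a detour or by adding a pair. Hence $\langle p\rangle=\langle\pi_k\rangle$, and Theorem \ref{A} follows.

It is also easy to check that the category operations do not increase the depth. This shows that the list has no repetitions.

\begin{theoremintro}[Theorem \ref{ThDescription}]\label{C}
For $k\in\{1,2,\ldots,\infty\}$, the words in $\langle\pi_l,l\leq k\rangle$ are exactly the tree words of depth at most $k$. These categories are pairwise different, hyperoctahedral and not group-theoretical.
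\end{theoremintro}

Section \ref{SectEasy} fixes the notation. Section \ref{SectHistory} recalls the earlier work and explains what we take from it. Tree words are introduced in Section \ref{SectTrees}, the classification is proved in Section \ref{SectClass}, and the categories are distinguished in Section \ref{SectDistinct}. The only classification result which we quote is the count in Theorem \ref{B}(i), which is likewise quoted in \cite{RW16}. It plays no role in Theorems \ref{A} and \ref{C}.

\section{Easy quantum groups and words}\label{SectEasy}

The material of this section is standard, see \cite{BS09,We13}.

\subsection{Partitions}

Consider a partition of a row of upper points and a row of lower points into blocks, and name the blocks by different letters. Reading both rows from left to right gives two words $X$ and $Y$, and we denote the partition by $(X|Y)$. A bijective renaming of the letters does not change it. A partition $(\emptyset|Y)$ is identified with the word $Y$.

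We write $|X|$ for the length of $X$ and $\bar X$ for $X$ read backwards. A \emph{subword} always consists of consecutive letters. A word is \emph{reduced} if it has no subword $aa$. Deleting such subwords from $X$ as long as possible leads to the \emph{reduction} $\red(X)$. This is the normal form of $X$ in the free product of copies of $\Z_2$ generated by the letters.

Three partitions enter the statement of the results: the \emph{double singleton} $ab$, the \emph{four block} $aaaa$, and the \emph{pair positioner} $(aab|baa)$.

\subsection{Operations on partitions and on words}

Let $p=(X|Y)$ and $q=(X'|Y')$ have no letter in common. The \emph{tensor product} is $p\otimes q=(XX'|YY')$ and the \emph{involution} is $p^*=(Y|X)$. If $|Y|=|X'|$, the \emph{composition} $qp$ is obtained from $(X|Y')$ by identifying the $i$-th letter of $Y$ with the $i$-th letter of $X'$, for all $i$. The \emph{rotations} exchange $(aX|Y)$ with $(X|aY)$, and $(Xa|Y)$ with $(X|Ya)$.

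A \emph{category of partitions} is a set of partitions which contains $(a|a)$ and is closed under these operations. We write $\langle\ldots\rangle$ for the category generated by given partitions. By rotation, $(X|Y)$ lies in a category if and only if \emph{its word} $\bar XY$ does. A category is therefore determined by the words in it.

\begin{lemma}\label{LemWords}
A set of words, taken up to renaming, is the set of words in a category if and only if it contains $aa$ and is closed under
\begin{itemize}
\item rotation $XY\mapsto YX$ and reflection $X\mapsto\bar X$,
\item tensor products, i.e.\ concatenation of words with no common letter,
\item contraction, i.e.\ passing from $XabY$ to $XY$ and identifying the letters $a$ and $b$ (which may already be equal).
\end{itemize}
\end{lemma}
\begin{proof}
A category has these properties: $aa$ is the word of $(a|a)$, the reflection $\bar X$ is the word of $X^*$, and contraction is composition with a tensor product of $(aa|\emptyset)$ and copies of $(a|a)$.

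Conversely, take all partitions whose word lies in the given set, and let $p,q$ be as above. Rotation and involution of $p$ rotate and reflect its word. The word of $p\otimes q$ is a rotation of $(\bar XY)(Y'\bar X')$. The word of $qp$ arises from $(\bar XY)(\bar X'Y')$ by contracting $Y\bar X'$ from the middle outwards.
\end{proof}

It follows that the next three moves do not lead out of a category $\CC$.
\begin{itemize}
\item \emph{Reducing.} Delete a subword $aa$, or replace any subword by its reduction.
\item \emph{Inserting.} Pass from $XY$ to $XqY$, where $q\in\CC$ is written in new letters. This is a rotation of $YX\otimes q$.
\item \emph{Joining}, provided that $\CC$ contains the four block. Identify the letters $a$ and $b$ throughout a word $XabY$. To do so, insert $cccc$ between $a$ and $b$ and contract at both ends of it.
\end{itemize}

\subsection{The associated quantum groups}

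Let $n\in\N$. A partition $p$ with $r$ upper and $s$ lower points defines a linear map $T_p:(\C^n)^{\otimes r}\to(\C^n)^{\otimes s}$. Its matrix entries are indexed by the labellings of the points by $1,\ldots,n$. An entry is $1$ if the labelling is constant on every block, and $0$ otherwise. A compact matrix quantum group $S_n\subset G\subset O_n^+$ is \emph{(orthogonal) easy} if the intertwiners between the tensor powers of its fundamental representation are spanned by the maps $T_p$, with $p$ running through a category of partitions. From now on we only deal with the categories.

\section{Earlier work on the classification}\label{SectHistory}

\begin{definition}
A category is \emph{hyperoctahedral} if it contains the four block and does not contain the double singleton. It is \emph{group-theoretical} if it contains the pair positioner or, equivalently by rotation, the word $abaaba$.
\end{definition}

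\subsection{The non-hyperoctahedral case}

The work of Banica and Speicher \cite{BS09}, of Banica, Curran and Speicher \cite{BCS10} and of Weber led to the following count.

\begin{theorem}[{\cite[Theorem 3.12]{We13}}]\label{Th13}
Exactly 13 categories of partitions are not hyperoctahedral.
\end{theorem}

Six of them are noncrossing, five belong to classical groups, and two are half-liberated.

\subsection{The group-theoretical case}

Raum and Weber \cite{RW14,RW15} read the words of a group-theoretical category as elements of $\Z_2^{*\infty}$. They showed that the category is determined by the resulting subgroup, and that uncountably many categories arise. We need none of these results, but we also read words in this group.

\subsection{The remaining case}

The proof of Theorem \ref{A} in \cite{RW16} rests on a number $\wdepth$, which is defined by a pattern of letters subject to parity conditions. Its two main steps are Lemmas 5.1 and 5.2 there. The first extracts $\pi_k$ from a shortest partition containing the pattern, by repeated parity arguments. The second rebuilds a partition from $\pi_k$. It cuts a Dyck path into teeth, bounds each tooth by locating another copy of the pattern, and moves a pair of points across the teeth.

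We keep the division into these two steps, and the idea of an induction which removes a pair chosen by a minimality condition. The joining move and the mirror argument in our Lemma \ref{LemForbidden} also come from \cite[Lemmas 3.3 and 4.4]{RW16}. The simplification lies in replacing $\wdepth$ by a distance in a tree. The first step then becomes immediate (Lemma \ref{LemExtract}). In the second, one observation about leaves gives all the bounds at once, and one rewriting rule replaces the treatment of the teeth. No parity argument and no normal form for partitions is needed.

Trees already occur as an illustration at the end of \cite[Section 5]{RW16}. They are rooted and have coloured edges, and the authors point out that rotations are hard to follow in this picture. Our tree is theirs with equally coloured edges identified and the root forgotten, so that it does not change under rotation. It is the analogue for involutive letters of Munn's tree of a word \cite{Mu74}, and the operation on it in Section \ref{SectDistinct} is a Stallings fold \cite{St83}. Walks on trees are also applied to categories of partitions in the thesis of Volz \cite{Vo}. Its text was not available to us, and we claim no priority for describing the categories by walks.

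\section{Tree words and their depth}\label{SectTrees}

For $k\in\N_0$ we put $\pi_k:=g\bar gg\bar g$, where $g$ consists of $k$ different letters. Thus $\pi_0$ is empty and $\pi_1$ is the four block. Deleting pairs in the middle of both copies of $g\bar g$ shows that $\pi_l\in\langle\pi_k\rangle$ for $l\leq k$.

We first determine what the hypotheses of Theorem \ref{A} forbid.

\begin{lemma}\label{LemForbidden}
Let $\CC$ be hyperoctahedral and not group-theoretical. Then no reduced subword of a word in $\CC$ contains a letter twice.
\end{lemma}
\begin{proof}
A shortest counterexample has the form $ab_1\ldots b_ma$, where $m\geq1$ and $a,b_1,\ldots,b_m$ are different. Join $a$ successively with $b_m,\ldots,b_2$ and rotate. This gives a word $abaW\in\CC$ with $b=b_1\neq a$. Its tensor product with its reflection is
\[abaW\,\bar W'a'b'a',\]
where primes denote new letters. Contract $W\bar W'$ from the middle outwards. This identifies $x$ with $x'$ for the letters $x$ of $W$, and nothing else. Then join $a$ with $a'$. If $b$ occurs in $W$, we obtain $abaaba\in\CC$. If not, we obtain $abaab'a\in\CC$, which has the rotation $baab'aa$, and this reduces to the double singleton $bb'$. Both cases are excluded by assumption.
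\end{proof}

Consider a tree whose edges are labelled by letters, with different labels on adjacent edges. A walk on it spells a word $X$, and we denote the walk by $X$ as well. A subword $aa$ is a step which is immediately retraced. A walk without such steps is a \emph{geodesic}, i.e.\ the unique shortest path between its ends. So, writing $d$ for the distance in the tree, we have:
\begin{equation}\label{EqGeodesic}
\begin{gathered}
\text{if $X$ leads from $u$ to $v$, then $\red(X)$ is the geodesic}\\
\text{from $u$ to $v$, and $d(u,v)=|\red(X)|$.}
\end{gathered}
\end{equation}

\begin{definition}
A \emph{tree word} is a word spelled by a closed walk on a finite tree whose edges carry pairwise different letters.
\end{definition}

\begin{proposition}\label{PropTree}
Let $\CC$ be hyperoctahedral and not group-theoretical. Then every word $p\in\CC$ is a tree word.
\end{proposition}
\begin{proof}
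The Cayley graph of the free product of copies of $\Z_2$ generated by the letters is a tree, with one edge of each label at every vertex. Let $T$ be the finite subtree traced by the walk which starts at the identity and spells $p$.

By \eqref{EqGeodesic}, each geodesic of $T$, read in a suitable direction, is the reduction of a subword of $p$. Reducing only that subword, we see that the geodesic is a subword of a word in $\CC$. By Lemma \ref{LemForbidden}, its letters are different. Any two edges of a tree lie on a common geodesic, so all edges of $T$ carry different letters.

In particular, $\red(p)\in\CC$ consists of singletons. If it were nonempty, $\red(p)\otimes\red(p)$ would contract to the double singleton. Hence it is empty, and the walk is closed.
\end{proof}

The word $\pi_k$ runs twice back and forth along a path of length $k$. This suggests the following invariant.

\begin{definition}
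Let $p$ be a tree word. Two vertices $u,v$ \emph{alternate} in $p$ if a rotation of $p$ has the form $X_1X_2X_3X_4$, where $X_1,X_3$ lead from $u$ to $v$ and $X_2,X_4$ lead from $v$ to $u$. Equivalently, a rotation of $p$ consists of two closed walks based at $v$, each of which visits $u$. We allow $u=v$ and empty walks, and we put
\[\depth(p):=\max\{d(u,v)\;|\;u\text{ and }v\text{ alternate in }p\}.\]
\end{definition}

For example, $p=(abc)(cba)(abddc)(cba)$ is a closed walk based at $u$ on the following tree. The vertices $u$ and $v$ alternate, and $\depth(p)=3$.
\setlength{\unitlength}{0.7cm}
\begin{center}
\begin{picture}(8,2.8)(-1,-0.4)
\put(0,1){\line(1,0){4}}
\put(4,1){\line(2,1){2}}
\put(4,1){\line(2,-1){2}}
\put(0,1){\circle*{0.2}}
\put(2,1){\circle*{0.2}}
\put(4,1){\circle*{0.2}}
\put(6,2){\circle*{0.2}}
\put(6,0){\circle*{0.2}}
\put(-0.6,0.9){$u$}
\put(6.3,1.9){$v$}
\put(0.9,1.2){$a$}
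\put(2.9,1.2){$b$}
\put(4.8,1.7){$c$}
\put(4.7,-0.05){$d$}
\end{picture}
\end{center}

\begin{remark}\label{RemDepth}
The following facts are immediate.
\begin{itemize}
\item[(a)] By \eqref{EqGeodesic}, $\depth(p)$ is the largest $|g|$ such that a rotation of $p$ can be cut into four pieces with reductions $g,\bar g,g,\bar g$. So it depends only on the word $p$.
\item[(b)] We have $\depth(aa)=0$ and $\depth(\pi_k)=k$.
\item[(c)] Rotations and reflections of a tree word are tree words of the same depth.
\item[(d)] If $XaaY$ is a tree word, then so is $XY$, and its depth is not larger. Indeed, we have only removed two visits from the walk.
\end{itemize}
\end{remark}

\section{Classification of the remaining hyperoctahedral categories}\label{SectClass}

We show that $\langle p\rangle=\langle\pi_k\rangle$ for every tree word $p$ of depth $k$. One inclusion is built into the definition.

\begin{lemma}\label{LemExtract}
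If $p$ is a tree word of depth $k$, then $\pi_k\in\langle p\rangle$.
\end{lemma}
\begin{proof}
Take alternating vertices $u,v$ at distance $k$, and reduce each of the four walks $X_1,\ldots,X_4$. The result is $g\bar gg\bar g$, where $g$ is the geodesic from $u$ to $v$. This is $\pi_k$.
\end{proof}

For the other inclusion we have to make words longer. If a walk $U$ has reduction $g$, then $U\bar gg$ is the same walk followed by a detour to its starting point and back. The next lemma holds for arbitrary words.

\begin{lemma}[The Detour Lemma]\label{LemDetour}
Let $k\in\N_0$, let $U$ be a word with $|\red(U')|\leq k$ for every prefix $U'$ of $U$ (including $U$), and put $g=\red(U)$. Then, for every word $V$,
\[UV\in\langle\pi_k\rangle\quad\Longrightarrow\quad U\bar ggV\in\langle\pi_k\rangle.\]
\end{lemma}
\begin{proof}
Within $\langle\pi_k\rangle$, any subword $w$ of length $l\leq k$ may be replaced by $w\bar ww$. Indeed, let $z$ be a word of $l$ different new letters, insert $\pi_l=\bar zz\bar zz$ directly after $w$, and contract $w\bar z$ from the middle outwards. This leaves $z\bar zz$ in the place of $w$, and renames $z$ as $w$.

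We now use induction on $|U|$, the empty word being trivial. Write $U=U'b$ and $h=\red(U')$. Then $\red(hb)=g$, and hence $\red(\bar hg)=b$. Starting from $UV=U'bV$, we obtain in turn the following words in $\langle\pi_k\rangle$:
\begin{align*}
&U'\,\bar h\,h\,b\,V &&\text{by the induction hypothesis,}\\
&U'\,\bar h\,g\,V &&\text{by reducing $hb$,}\\
&U'\,\bar h\,g\,\bar g\,g\,V &&\text{since $|g|\leq k$,}\\
&U'\,b\,\bar g\,g\,V &&\text{by reducing $\bar hg$.}\qedhere
\end{align*}
\end{proof}

It remains to find a place where the Detour Lemma applies. The quickest return to a leaf provides one.

\begin{lemma}\label{LemGenerate}
Let $k\in\N_0$. Every tree word $p$ of depth at most $k$ lies in $\langle\pi_k\rangle$.
\end{lemma}
\begin{proof}
We use induction on $|p|$. The empty word lies in every category, so let $p$ be nonempty. Let $T$ be the tree formed by the edges which $p$ uses. We count visits cyclically, so that the start and the end of the walk are a single visit.

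\textbf{\emph{Case 1.} Some leaf of $T$ is visited only once.}

The edge $a$ at this leaf is used only to enter it and to leave it again. So a rotation of $p$ has the form $aa\otimes q$. By Remark \ref{RemDepth}(c),(d) and induction, $q\in\langle\pi_k\rangle$. Hence $p\in\langle\pi_k\rangle$.

\textbf{\emph{Case 2.} Every leaf of $T$ is visited at least twice.}

Write a rotation of $p$ as $XY$, where $X$ and $Y$ are nonempty closed walks based at a leaf $v$. Choose the leaf and the decomposition so that $X$ is as short as possible.

Then $Y$ visits every leaf. Indeed, a leaf missed by $Y$ would be visited twice in the interior of $X$, and the walk between these two visits would be shorter than $X$. Every vertex of $T$ lies on a geodesic between two leaves, so $Y$ visits every vertex. Consequently, each vertex visited by $X$ alternates with $v$, and therefore has distance at most $k$ from $v$. By \eqref{EqGeodesic}, every prefix of $X$ has a reduction of length at most $k$.

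Let $a$ be the edge at $v$. Then $X=Ua$ and $Y=aV$, where $U$ leads from $v$ to its neighbour, so that $\red(U)=a$. By Remark \ref{RemDepth}(c),(d) and induction, $UV\in\langle\pi_k\rangle$. The Detour Lemma \ref{LemDetour} gives $XY=UaaV\in\langle\pi_k\rangle$, and hence $p\in\langle\pi_k\rangle$.
\end{proof}

\begin{theorem}\label{ThMain}
Every hyperoctahedral category of partitions $\CC$ which is not group-theoretical equals $\langle\pi_l,l\leq k\rangle$ for some $k\in\{1,2,\ldots,\infty\}$.
\end{theorem}
\begin{proof}
All words in $\CC$ are tree words by Proposition \ref{PropTree}. Let $k$ be the supremum of their depths. As $\pi_1\in\CC$, we have $k\geq1$. Lemma \ref{LemGenerate} gives $\CC\subset\langle\pi_l,l\leq k\rangle$. For each finite $l\leq k$, some word in $\CC$ has depth $m\geq l$, and Lemma \ref{LemExtract} gives $\pi_l\in\langle\pi_m\rangle\subset\CC$.
\end{proof}

\begin{theorem}\label{ThMain2}
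The category of an orthogonal easy quantum group is
\begin{itemize}
\item[(i)] one of the 13 non-hyperoctahedral categories of \cite{We13},
\item[(ii)] or a group-theoretical hyperoctahedral category,
\item[(iii)] or one of the categories $\langle\pi_l,l\leq k\rangle$, $k\in\{1,2,\ldots,\infty\}$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{Th13}, a category outside (i) is hyperoctahedral. If it is also outside (ii), Theorem \ref{ThMain} applies.
\end{proof}

\section{Distinguishing the categories}\label{SectDistinct}

In \cite[Section 6]{RW16}, the categories $\langle\pi_l,l\leq k\rangle$ are separated from each other, and from the group-theoretical ones, by computing the associated C$^*$-algebras and constructing representations of them. We do not revisit these algebras, since the depth already separates the categories.

\begin{proposition}\label{PropCategory}
For $k\in\N_0\cup\{\infty\}$, the tree words of depth at most $k$ are the words in a category of partitions.
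\end{proposition}
\begin{proof}
By Lemma \ref{LemWords} and Remark \ref{RemDepth}, we only have to consider tensor products and contractions of two different letters.

\textbf{\emph{Step 1.} Tensor products.}

Let $p$ and $q$ be tree words of depth at most $k$, on trees $T_p$ and $T_q$ with no common letter. Glue the trees at the starting points of the walks, and call the resulting vertex $o$. Then $p\otimes q$ is a closed walk on the glued tree. A vertex of $T_p$ other than $o$ is visited only during $p$, and a vertex of $T_q$ other than $o$ only during $q$, so two such vertices do not alternate. Hence two alternating vertices $u,v$ lie in the same tree, say in $T_p$. Collapsing $T_q$ to $o$ shows that they alternate in $p$. Thus $d(u,v)\leq k$.

\textbf{\emph{Step 2.} Contractions.}

Let $p$ be a tree word of depth at most $k$ on a tree $T$. After rotation, we may assume that $p=Zab$ and that we contract the last two letters $a\neq b$. These two steps visit vertices $x,y,z$, in this order, with $x\neq z$, and $Z$ leads from $z$ to $x$. Identify $x$ with $z$, and the edge $a$ with the edge $b$. The quotient $T'$ is connected and has one vertex and one edge fewer than $T$, so it is a tree. Its edges carry different letters, and the quotient map $f:T\to T'$ does not increase distances. The contracted word is the closed walk $f(Z)$, so it is a tree word.

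Let $u'\neq v'$ alternate in $f(Z)$. By symmetry we may assume $v'\neq f(x)$, so that $v'$ has a single preimage $v$. We can thus cut $Z=Z_1Z_2Z_3$ at two visits to $v$ in such a way that both $f(Z_2)$ and $f(Z_3)f(Z_1)$ visit $u'$. Let $u$ be a preimage of $u'$ visited by $Z_2$. Then the closed walk $Z_3abZ_1$ visits $u$ as well: if $u\in\{x,z\}$, it does so during the steps $ab$, and otherwise $u$ is the only preimage of $u'$. So $u$ and $v$ alternate in $p$, and $d(u',v')\leq d(u,v)\leq k$.
\end{proof}

\begin{theorem}\label{ThDescription}
For $k\in\{1,2,\ldots,\infty\}$, the words in $\langle\pi_l,l\leq k\rangle$ are exactly the tree words of depth at most $k$. These categories are pairwise different, hyperoctahedral and not group-theoretical.
\end{theorem}
\begin{proof}
Since $\depth(\pi_l)=l$, one inclusion follows from Proposition \ref{PropCategory}. The other is Lemma \ref{LemGenerate}. In particular, $\pi_m\in\langle\pi_l,l\leq k\rangle$ if and only if $m\leq k$, so the categories are different. They all contain the four block $\pi_1$. By \eqref{EqGeodesic}, a tree word has empty reduction, and none of its reduced subwords repeats a letter. Hence neither $ab$ nor $abaaba$ is a tree word.
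\end{proof}

\begin{remark}
It follows that the three cases of Theorem \ref{ThMain2} exclude each other. We also recover the result of \cite{RW16} that $\langle\pi_l,l\in\N\rangle$ is not finitely generated: it is the union of the strictly increasing chain $\langle\pi_1\rangle\subsetneq\langle\pi_2\rangle\subsetneq\cdots$.
\end{remark}

\end{document}
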